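\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,parskip,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\combR}{\mathcal{R}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\texttt{(}}
\newcommand{\cl}{\texttt{)}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dfn}[1]{\textbf{#1}}
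\DeclareMathOperator{\wt}{wt}

\title{A short proof of R matrix invariance for twisted multiline queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mandelshtam--Scrimshaw that the projections of fermionic and bosonic twisted multiline queues to the multispecies TASEP and TAZRP are invariant under the combinatorial R matrix. The proof uses only the matching of brackets and treats both kinds of queue at once. Each row acts on height functions by a min-plus operator. The product of two such operators depends only on the column sums and bracket pairs of the two rows, and the R matrix changes neither. We do not assume the Yang--Baxter equation, which instead follows as a corollary.
\end{abstract}

\section{Introduction}

This paper concerns two Markov chains in which particles with positive integer labels move around the ring $\ZZ_n=\ZZ/n\ZZ$. In the \dfn{multispecies totally asymmetric simple exclusion process (TASEP)}, a site holds at most one particle. At rate $1$, a particle trades places with a vacancy or a smaller particle immediately to its left. In the \dfn{multispecies totally asymmetric zero range process (TAZRP)}, a site may hold many particles. In the version called the $0$-TAZRP, a largest particle at site $j$ steps to the left at rate $\theta_j^{-1}$, where $\theta_1,\ldots,\theta_n>0$ are parameters.

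Both steady states are described by \dfn{multiline queues}, which are stacks of rows of unlabelled particles, together with a map projecting a stack to a state. For the TASEP the rows are sets (the \dfn{fermionic} case), and the description is due to Ferrari--Martin~\cite{FM07}. For the TAZRP they are multisets (the \dfn{bosonic} case); see Kuniba--Maruyama--Okado~\cite{KMO16} and Ayyer--Mandelshtam--Martin~\cite{AMM}. These works take the rows in order of size. Arita--Ayyer--Mallick--Prolhac~\cite{AAMP} extended the fermionic projection to \dfn{twisted} multiline queues, whose rows come in any order, and conjectured that the resulting distribution is the same. Aas--Grinberg--Scrimshaw~\cite{AGS20} proved this by analyzing the action of fermionic queues on words; see~\cite{MV} for a refinement by the major index.

Mandelshtam--Scrimshaw~\cite{MS} defined projection maps on twisted multiline queues of both kinds. Their main theorem~\cite[Thm.~4.4, Cor.~4.17]{MS} states that these maps are unchanged when the combinatorial R matrix is applied to two adjacent rows. They express the projection through a corner transfer matrix, following~\cite{KMO15,KMO16}, and then apply the Yang--Baxter equation. That equation carries the difficulty. It comes from the theory of affine crystals~\cite{KKMMNN}, by way of the Nakayashiki--Yamada theorem~\cite{NY} identifying the R matrix with a pairing rule. Other routes to it pass through the plactic monoid~\cite[Ch.~5]{Lothaire} or through a birational lift. In particular, a birational version of the three-row identity needed in the bosonic case was proved by Corwin--Gu--Sorensen~\cite[Prop.~5.13]{CGS}, and the full braid relation in their setting was derived from a matrix identity in~\cite{Engel}.

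Here we prove the theorem of~\cite{MS} (Theorem~\ref{thm:main}) directly from the pairing rule. The R matrix moves only unpaired particles, so it preserves the number of pairs inside any interval of sites. We show that these numbers, together with the column sums, determine how two rows act on a third. The whole computation is formula~\eqref{eq:kernel}. It is the same for fermionic and bosonic rows, and it does not depend on the relative sizes of the three rows. No crystals, tableaux or birational identities are needed.

The closest earlier idea comes from queueing theory. Tsoucas--Walrand~\cite{TW} proved Weber's theorem~\cite{Weber} on interchanging two servers in series by transferring unused services from one server to the other. Martin--Prabhakar~\cite{MP} extended this to several classes of customers by treating nested sets of classes separately. Our proof is a version of that strategy on a ring, where excess particles collapse to the next row instead of saturating the queue. Several of our lemmas are also known in some form. Lemma~\ref{lem:layers} and Proposition~\ref{prop:layers} correspond to~\cite[Lem.~4.6, Prop.~4.8, Thm.~4.16]{MS}, and Lemma~\ref{lem:cut} is a standard property of bracket words. For bosonic rows, Lemma~\ref{lem:height} is the piecewise linear formula for the R matrix~\cite{HHIKTT}, whose terms are known to count non-winding pairs (see~\cite{KSY}). We prove all of these. Our contribution is the evaluation~\eqref{eq:kernel} by counting pairs, and the short proof that it gives.

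In Section~\ref{sec:definitions} we set up the pairing rule and the R matrix. In Section~\ref{sec:projection} we recall the projection map and find the layers of its output. In Section~\ref{sec:invariance} we prove the invariance and record its consequences.

\section{Definitions}\label{sec:definitions}

Fix $n\geq 1$. Throughout, we put $\eps=0$ in the fermionic case and $\eps=1$ in the bosonic case. Every statement applies to both.

\subsection{Multiline queues}

A \dfn{row} is an $n$-periodic function $A\colon\ZZ\to\ZZ_{\geq0}$, required to take values in $\{0,1\}$ if $\eps=0$. We regard $A(x)$ as the number of particles at site $x$, and we add and compare rows pointwise. For integers $x\leq z$, write
\[
A(x,z]=\sum_{x<j\leq z}A(j),\qquad \abs{A}=A(0,n].
\]
A \dfn{multiline queue} is a tuple of rows $\Qbf=(Q_1,\ldots,Q_k)$, listed from bottom to top. Its \dfn{shape} is $(\abs{Q_1},\ldots,\abs{Q_k})$, which may be any weak composition.

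\begin{defn}[Pairing rule]\label{def:pairing}
Let $A$ be a row and $B$ a row above it. To each site $x\in\ZZ$ attach the block of brackets
\[
\op^{B(x)}\,\cl^{A(x)}\quad\text{if }\eps=0,
\qquad\qquad
\cl^{A(x)}\,\op^{B(x)}\quad\text{if }\eps=1.
\]
Concatenate the blocks to form a periodic word $w(A,B)$, and match its brackets in the usual way. Two brackets matched with each other form a \dfn{pair}. A particle is \dfn{paired} or \dfn{unpaired} according as its bracket is.
\end{defn}

\begin{remark}
This is the cylindrical pairing rule of~\cite{MS}, unrolled from $\ZZ_n$ to $\ZZ$. In the bosonic case we have reflected the ring, so that particles pair strictly to the right rather than strictly to the left. The direction of the TAZRP in the introduction is reflected accordingly.
\end{remark}

We use the two familiar descriptions of the usual matching.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} It is the unique matching in which pairs do not cross, no pair encloses an unpaired bracket, and no unpaired opening bracket precedes an unpaired closing bracket.
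\item\label{M2} A closing bracket is paired if and only if some finite factor ending with it has at least as many opening as closing brackets. An opening bracket is paired if and only if some finite factor starting with it has at least as many closing as opening brackets.
\end{enumerate}
Since the matching is periodic, \ref{M1} has two consequences. First, \emph{all unpaired particles lie in the same row}. Second, \emph{the sites of the two brackets in a pair differ by at most $n$}, because a longer pair would cross its own translate.

Let $P(A,B)$ be the row of paired particles of $A$, and let $N(A,B)$ be the row of unpaired particles of $B$. By~\ref{M2}, inserting opening brackets leaves paired closing brackets paired and unpaired opening brackets unpaired. Therefore
\begin{equation}\label{eq:monotone}
B\leq C\quad\Longrightarrow\quad P(A,B)\leq P(A,C)\quad\text{and}\quad N(A,B)\leq N(A,C).
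\end{equation}

\subsection{The combinatorial R matrix}

\begin{defn}
The \dfn{combinatorial R matrix} $\combR$ acts on two rows $(A,B)$ by moving every unpaired particle to the same site of the other row. We denote the new lower row by
\[
A*B=P(A,B)+N(A,B).
\]
For $1\leq i<k$, the operator $\sigma_i$ applies $\combR$ to the rows $(Q_i,Q_{i+1})$ of a multiline queue.
\end{defn}

When $\eps=0$, an unpaired bracket is alone in its block, so the new rows are again fermionic. The operators $\sigma_i$ are those of~\cite{MS}. The name of $\combR$ comes from its identification with a crystal isomorphism~\cite{NY}, which we will not use.

\begin{lemma}\label{lem:pairs}
Let $(A',B')=\combR(A,B)$. Then $w(A',B')$ is obtained from $w(A,B)$ by reversing each unpaired bracket, and the two words have the same pairs. In particular, $\combR$ is an involution, and so $A'*B'=A$.
\end{lemma}

\begin{proof}
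After the reversal, each block has the correct number of brackets of each kind, so we need only check their order. If $\eps=0$, a reversed bracket is alone in its block. If $\eps=1$, then since no pair encloses an unpaired bracket, each block consists of paired closing brackets, then unpaired brackets of a single kind, then paired opening brackets. Reversing the middle group keeps the required order. The old pairs satisfy~\ref{M1} in the new word, so they are its pairs. A second application of $\combR$ therefore reverses the same brackets.
\end{proof}

\begin{example}\label{ex:R}
Let $n=4$ and $\eps=1$, and write a row as the vector of its values at $1,\ldots,4$. For $A=(1,0,1,0)$ and $B=(2,0,1,1)$, we have $A'=(2,0,2,0)$ and $B'=(1,0,0,1)$. The blocks are shown below, with unpaired brackets underlined.
\[
\begin{array}{c|c|c|c|c}
\text{site}&1&2&3&4\\\hline
w(A,B)&\cl\underline{\op}\op&&\cl\underline{\op}&\op\\[2pt]
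w(A',B')&\cl\underline{\cl}\op&&\cl\underline{\cl}&\op
\end{array}
\]
Up to translation, the pairs of either word join site $1$ to site $3$ and site $4$ to site $5$.
\end{example}

\section{The projection map and its layers}\label{sec:projection}

A \dfn{labelled word} $\uu$ assigns a finite multiset of positive integer labels to each site of $\ZZ_n$, with at most one label per site if $\eps=0$. Its \dfn{layer} $u_r$ is the row formed by the particles with label at least $r$. If all labels are at most $k$, then $\uu$ is determined by $u_1\geq\cdots\geq u_k$. Because these rows are nested, it is enough to know them as an unordered multiset.

\begin{defn}[{\cite[Defs.~3.1 and~3.6]{MS}}]\label{def:projection}
Let $A$ be a row, let $1\leq\ell\leq k$, and let $\uu$ have labels in $\{\ell+1,\ldots,k\}$. For $r=k,k-1,\ldots,\ell+1$ in turn, place $u_r$ above $A$ and apply the pairing rule.
\begin{itemize}
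\item \dfn{Pairing.} A particle of $A$ that is paired for the first time receives the label $r$.
\item \dfn{Collapsing.} A particle of $u_r$ that is unpaired for the first time contributes the label $r-1$ at its own site.
\end{itemize}
The particles of $A$ that were never paired receive the label $\ell$. All the labels produced form the labelled word $A^{(\ell)}(\uu)$. With $\bw_0$ the word having no particles, the \dfn{projection map} is
\[
\Phi(Q_1,\ldots,Q_k)=Q_1^{(1)}\bigl(Q_2^{(2)}(\cdots Q_k^{(k)}(\bw_0)\cdots)\bigr).
\]
\end{defn}

In~\cite{MS} the bosonic map is written $\widetilde\Phi$. There the pairing steps are run only until $A$ is fully paired, the collapsing steps only from that point on, and both stop at the least label of $\uu$. The omitted steps produce no labels, since all unpaired particles lie in one row and the layers do not change below the least label. So the two formulations agree.

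\begin{lemma}\label{lem:layers}
If $\vv=A^{(\ell)}(\uu)$, then $v_\ell,\ldots,v_k$ is a rearrangement of $A,\ A*u_{\ell+1},\ \ldots,\ A*u_k$.
\end{lemma}

\begin{proof}
Put $P_r=P(A,u_r)$ and $N_r=N(A,u_r)$ for $\ell<r\leq k$, and put $P_\ell=A$ and $N_{k+1}=0$. Both sequences are weakly decreasing in $r$ by~\eqref{eq:monotone}, so Definition~\ref{def:projection} says that
\[
v_r=P_r+N_{r+1}\qquad(\ell\leq r\leq k).
\]
Let $s\leq k$ be the largest index with $P_s=A$. Then $P_r=A$ for $r\leq s$. Also $N_r=0$ for $r>s$, because all unpaired particles lie in one row. Hence $v_r=A*u_{r+1}$ for $r<s$, while $v_s=A$ and $v_r=A*u_r$ for $r>s$.
\end{proof}

For $1\leq j\leq k$, define
\[
\pi_j(\Qbf)=Q_1*\bigl(Q_2*(\cdots*(Q_{j-1}*Q_j)\cdots)\bigr),
\]
with $\pi_1(\Qbf)=Q_1$. This is the bottom row of $\sigma_1\sigma_2\cdots\sigma_{j-1}(\Qbf)$, so it agrees with the map $\pi_j$ of~\cite[Sec.~4]{MS}.

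\begin{prop}\label{prop:layers}
The $k$ layers of $\Phi(\Qbf)$ are $\pi_1(\Qbf),\ldots,\pi_k(\Qbf)$ in some order.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:layers} with $A=Q_\ell$ for $\ell=k,k-1,\ldots,1$.
\end{proof}

In other words, $\Phi$ equals the corner transfer matrix projection denoted $\pi$ in~\cite{MS}.

\section{Invariance of the projection map via height functions}\label{sec:invariance}

\subsection{Rows as min-plus operators}

Let $m_{A,B}(x,z)$ be the number of pairs of $w(A,B)$ with both brackets at sites in $(x,z]$. All minima below are over integers.

\begin{lemma}\label{lem:cut}
For $z\geq x+\eps$, we have
\[
m_{A,B}(x,z)=\min_{x\leq y\leq z-\eps}\bigl(B(x,y]+A(y+\eps,z]\bigr).
\]
\end{lemma}

\begin{proof}
Consider the factor of $w(A,B)$ on the sites $(x,z]$. Define the \emph{cost} of a cut in this factor to be the number of opening brackets to its left plus the number of closing brackets to its right. Each pair inside the factor contributes at least $1$ to every cost. By~\ref{M1}, the remaining brackets read $\cl\cdots\cl\,\op\cdots\op$, and none is enclosed by a pair inside the factor. Cut just after the last remaining closing bracket, or at the start if there is none. Then each pair inside the factor contributes exactly $1$, and the remaining brackets contribute nothing. So the least cost is $m_{A,B}(x,z)$.

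As the cut moves right, its cost rises at opening brackets and falls at closing brackets. If $\eps=0$, the least cost is therefore attained between the blocks of some sites $y$ and $y+1$. If $\eps=1$, it is attained between the closing and opening brackets of some site $y+1$. The costs of these cuts are the terms in the stated minimum.
\end{proof}

A \dfn{height function} of a row $B$ is a map $h\colon\ZZ\to\ZZ$ with $h(z)-h(z-1)=B(z)$ for all $z$. For a row $A$, define the operator $T_A$ by
\begin{equation}\label{eq:T}
(T_Ah)(z)=\min_{z-n\leq y\leq z-\eps}\bigl(h(y)+A(y+\eps,z]\bigr).
\end{equation}

\begin{lemma}\label{lem:height}
If $h$ is a height function of $B$, then $T_Ah$ is a height function of $A*B$.
\end{lemma}

\begin{proof}
Write $m=m_{A,B}$, $P=P(A,B)$ and $N=N(A,B)$. By Lemma~\ref{lem:cut},
\[
(T_Ah)(z)=h(z-n)+m(z-n,z).
\]
The sites of a pair differ by at most $n$. So the interval $(z-n-1,z]$ contains all $B(z)-N(z)$ pairs that open at $z-n$, and all $P(z)$ pairs that close at $z$. Counting the pairs in this interval in two ways gives
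\[
m(z-n,z)+B(z)-N(z)=m(z-n-1,z-1)+P(z).
\]
Since $h(z-n)-h(z-n-1)=B(z)$, we obtain $(T_Ah)(z)-(T_Ah)(z-1)=P(z)+N(z)$.
\end{proof}

\subsection{Exchanging two rows}

\begin{prop}\label{prop:exchange}
If $(A',B')=\combR(A,B)$, then $A*(B*C)=A'*(B'*C)$ for every row $C$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:height}, it suffices to show that $T_AT_B=T_{A'}T_{B'}$. Applying~\eqref{eq:T} twice gives
\[
(T_AT_Bh)(z)=\min_{x:\ \eps\leq z-x\leq 2n-\eps}\bigl(h(x-\eps)+K(x,z)\bigr),
\qquad
K(x,z)=\min_y\bigl(B(x,y]+A(y+\eps,z]\bigr),
\]
where $y$ runs over $[x,x+n-\eps]\cap[z-n,z-\eps]$.

If $z-x\leq n$, this range is $[x,z-\eps]$. If $z-x>n$, it is $[z-n,x+n-\eps]$, and from every term we can take out $B(x,z-n]$ and $A(x+n,z]=A(x,z-n]$. Lemma~\ref{lem:cut} now yields
\begin{equation}\label{eq:kernel}
K(x,z)=
\begin{cases}
m_{A,B}(x,z)&\text{if }z-x\leq n,\\
(A+B)(x,z-n]+m_{A,B}(z-n,x+n)&\text{if }z-x>n.
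\end{cases}
\end{equation}
We have $A'+B'=A+B$ by definition, and $m_{A',B'}=m_{A,B}$ by Lemma~\ref{lem:pairs}. So $K$ is the same for $(A',B')$ as for $(A,B)$.
\end{proof}

We can now prove the main theorem. Let $s_i$ be the transposition of $i$ and $i+1$.

\begin{theorem}[{\cite[Thm.~4.4, Cor.~4.17]{MS}}]\label{thm:main}
Let $\Qbf$ be a fermionic or bosonic multiline queue of any shape with $k$ rows, and let $1\leq i<k$. Then $\pi_j(\sigma_i(\Qbf))=\pi_{s_i(j)}(\Qbf)$ for $1\leq j\leq k$, and
\[
\Phi\bigl(\sigma_i(\Qbf)\bigr)=\Phi(\Qbf).
\]
\end{theorem}

\begin{proof}
Let $(A,B)=(Q_i,Q_{i+1})$ and $(A',B')=\combR(A,B)$. For $j<i$, the row $\pi_j$ involves neither $A$ nor $B$. The rows $\pi_i$ and $\pi_{i+1}$ are exchanged, since $A'=A*B$ and, by Lemma~\ref{lem:pairs}, $A'*B'=A$. For $j>i+1$, the row $\pi_j$ is unchanged by Proposition~\ref{prop:exchange} with $C=Q_{i+2}*(\cdots*Q_j)$. By Proposition~\ref{prop:layers}, the words $\Phi(\sigma_i(\Qbf))$ and $\Phi(\Qbf)$ have the same multiset of layers, so they are equal.
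\end{proof}

\begin{example}
Continue Example~\ref{ex:R} with $C=(0,2,0,1)$ and $\Qbf=(A,B,C)$. Then $B*C=(1,0,1,1)$ and $B'*C=(1,1,0,1)$ differ, but $A*(B*C)=A'*(B'*C)=(1,0,2,0)$. From the top row down, Definition~\ref{def:projection} produces
\begin{align*}
\Qbf&:\quad(\emptyset,33,\emptyset,3)\longmapsto(23,\emptyset,3,3)\longmapsto(13,\emptyset,23,\emptyset),\\
\sigma_1(\Qbf)&:\quad(\emptyset,33,\emptyset,3)\longmapsto(3,2,\emptyset,3)\longmapsto(13,\emptyset,23,\emptyset).
\end{align*}
The layers of the common output are $A*B\geq A*(B*C)\geq A$.
\end{example}

\subsection{Steady states and the Yang--Baxter equation}

Define the \dfn{weight} of a multiline queue by $\wt(\Qbf)=\prod_{j=1}^n\theta_j^{Q_1(j)+\cdots+Q_k(j)}$. For a labelled word $\bw$, let $Z_\alpha(\bw)$ be the total weight of the multiline queues of shape $\alpha$ that project to $\bw$.

\begin{cor}\label{cor:steady}
The polynomial $Z_\alpha(\bw)$ is unchanged by permuting the parts of $\alpha$.
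\end{cor}

\begin{proof}
The involution $\sigma_i$ exchanges parts $i$ and $i+1$ of the shape, and it preserves $\wt$ and $\Phi$.
\end{proof}

When $\alpha$ is a partition, nothing collapses, and $\Phi$ is the Ferrari--Martin algorithm or its bosonic analogue. In that case $Z_\alpha$ is known to be proportional to the stationary distribution on the states whose labels form the conjugate partition of $\alpha$. This holds for the TASEP when $\eps=0$ and all $\theta_j=1$~\cite{FM07}, and for the $0$-TAZRP when $\eps=1$~\cite{AMM}; see also~\cite[Sec.~2.3]{MS}. Corollary~\ref{cor:steady} extends both formulas to every rearrangement of $\alpha$.

Finally, we recover the relation on which the proof in~\cite{MS} was based.

\begin{cor}
For $1\leq i\leq k-2$, we have $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$.
\end{cor}

\begin{proof}
We may assume that $k=3$ and $i=1$. The bottom rows of $\sigma_1\sigma_2\sigma_1(\Qbf)$ and $\sigma_2\sigma_1\sigma_2(\Qbf)$ are $\pi_3(\sigma_1(\Qbf))$ and $\pi_3(\Qbf)$, which agree by Theorem~\ref{thm:main}. Reversing the order of both the rows and the sites replaces each bracket word by its mirror image, and so interchanges $\sigma_1$ and $\sigma_2$. Hence the top rows agree too. Both sides preserve the sum of the three rows, so the middle rows also agree.
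\end{proof}

\end{document}
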